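\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\Sg}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A shape theorem for a colony of growing, dividing and repelling cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bacterial microcolony starts from one cell and acquires its form through growth, division and mechanical pushing. We study this form in the stochastic model of Doumic, Hecht, Hoffmann and Peurichard, in every dimension $d$ and with all parameters held fixed. For size-dependent repulsion, we prove that a colony of $N_t$ cells almost surely has a radius of gyration of exact order $N_t^{1/(d+2)}$. When the integral of the interaction kernel does not depend on the sizes, the rescaled empirical measure converges almost surely, in quadratic Wasserstein distance, to the product of the stable size distribution and an explicit Barenblatt profile. The limit is round even if the forces and the division axes are anisotropic, and it is stable under small perturbations of the integral of the kernel. The same results hold for the mean-field equation. A special case is a shape theorem for branching Brownian motion with short-range pair repulsion.
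\end{abstract}

\section{Introduction}

Continuum descriptions of a cell population are usually justified on a bounded time interval, for a sequence of systems in which the initial number of cells diverges and the parameters are tuned accordingly. Morphogenesis raises a different question. A microcolony descends from a single cell~\cite{DHP}, the properties of its cells do not change, and the only large quantity is time. One would like to know how large the colony becomes, which shape it takes, and how cell sizes are distributed inside it.

We address this question for the model introduced in~\cite{DHHP}. At time $t$ there are $N_t$ cells, with positions $X_i\in\R^d$ and radii $R_i$, which obey
\begin{align}
\diff X_i&=-\sum_{j=1}^{N_t}\nabla_xK(R_i,R_j,X_i-X_j)\,\diff t+\sqrt{2D}\,\diff B^i_t,\label{eq:X}\\
\diff R_i&=g(R_i)\,\diff t.\label{eq:R}
\end{align}
The $B^i$ are independent Brownian motions, $D>0$, and the coupling constant is included in $K$. A cell $(r,x)$ divides at rate $\beta(r)$ into the two cells $(\vartheta r,x\pm\alpha\vartheta re)$. Here $\vartheta=2^{-1/d}$, $\alpha\ge0$, and the unit vector $e$ is drawn from an arbitrary law $\kappa$. As in the localisation theorem of~\cite{DHHP}, the kernel is an auto-convolution:
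\begin{equation}\label{eq:K}
K(r,r',x)=\int_{\R^d}\rho(r,y)\rho(r',x+y)\,\diff y,\qquad \gamma(r):=\int_{\R^d}\rho(r,y)\,\diff y .
\end{equation}
Thus $K$ measures the overlap of two soft cells, and its integral is $\gamma(r)\gamma(r')$. The associated mean-field equation reads, in weak form,
\begin{equation}\label{eq:MF}
\begin{aligned}
\frac{\diff}{\diff t}\langle\mu^\infty_t,\varphi\rangle=\Big\langle\mu_t^\infty,\ &g\,\p_r\varphi-\nabla_xU_t\cdot\nabla_x\varphi+D\Delta_x\varphi\\
&+\beta\Big(\int\sum_\pm\varphi(\vartheta r,x\pm\alpha\vartheta re)\,\kappa(\diff e)-\varphi\Big)\Big\rangle,
\end{aligned}
\end{equation}
with $U_t(r,x)=\int K(r,r',x-x')\,\mu_t^\infty(\diff r',\diff x')$.

In~\cite{DHHP}, Equation~\eqref{eq:MF} is derived on bounded time intervals. A local equation is then obtained from it in a second limit, without growth or division, and with a diffusion that survives at the macroscopic scale. The long-time behaviour of~\eqref{eq:MF} and the direct passage from the particles to a macroscopic description are left open there.

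Our starting point is that a growing colony carries out these limits by itself. Seen at the length scale $N_t^{1/(d+2)}$, its interaction range and its diffusion vanish, while each cell has more and more neighbours. We prove in Theorem~\ref{th:size} that this length scale is the correct one for every $\gamma$. When $\gamma$ is constant, say $\gamma\equiv1$, Theorem~\ref{th:shape} states that, from any finite initial configuration and almost surely,
\begin{equation}\label{eq:main}
\frac1{N_t}\sum_{i=1}^{N_t}\delta_{\left(R_i(t),\,N_t^{-1/(d+2)}X_i(t)\right)}\ \xrightarrow[t\to\infty]{}\ \Pi(\diff r)\otimes\frac{\lambda}{2(d+2)}\big(L^2-|y|^2\big)_+\diff y,
\qquad L^{d+2}=\frac{(d+2)^2}{\lambda\,\omega_d}.
\end{equation}
Here $\lambda$ is the Malthusian parameter, $\Pi$ is the stable size distribution, and $\omega_d$ is the volume of the unit ball. The range and the form of the interaction may still depend on the sizes. The limit depends neither on them nor on $D$, $\alpha$ and $\kappa$. Theorem~\ref{th:mf} gives the same results for~\eqref{eq:MF}.

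To our knowledge, no limit shape was known for a branching system with short-range pair forces, even without sizes. The closest result is due to Bovier, Hartung and den Hollander~\cite{BHH}. They obtain almost sure Wasserstein convergence to a Barenblatt profile for a discrete-time branching random walk on the line, in which repulsion is a penalisation of the transition kernels and the profiles are described by quantile functions. Branching diffusions with linear, hence long-range, forces are studied in~\cite{EZ}. Dividing cells with short-range repulsion are studied formally and numerically in~\cite{MP}. For conservative systems on bounded time intervals, the derivation of the porous medium equation goes back to Oelschl\"ager~\cite{Oel}, and Kim and Park~\cite{KP} have recently covered the whole moderate regime. These derivations compare the particles with a regular solution and use suitably prepared initial data. Such data are not available to us, since the configuration at a large time is whatever the dynamics has produced.

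We follow the rescaling method for large-time asymptotics~\cite{FK}, and meet three difficulties. The first is to exclude clusters and chains at the scale of the interaction. For nonlocal equations this is done with the Shannon entropy~\cite{LMG,DHHP}, but each division makes the law of the particles singular. We freeze the genealogy and bound the Jacobian of the stochastic flow, using one Brownian increment to supply the $d$ dimensions created by each division (Lemma~\ref{lem:jac}). The resulting $H^1$ estimate loses a logarithm, but it holds for \emph{every} initial configuration. Combined with a virial identity, a classical tool for interacting diffusions~\cite{Var}, it yields bounds without any loss.

The second difficulty is to show that cells of different sizes have the same macroscopic velocity. For this we match the microscopic and macroscopic energy balances, as is done for tissue growth equations in~\cite{PX,Dav}. The third is that a rough velocity field could separate the sizes again, and so make the growth rate inhomogeneous. We exclude this by renormalisation~\cite{DL}, using an $L^4$ gradient bound of the type found in~\cite{DP}. This step is related to the Lagrangian flows of Jacobs~\cite{Jac}, but it applies to any bounded nonnegative growth rate.

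\begin{remark}\label{rem:ex}
Our assumptions allow the Gaussian kernels of~\cite{DHHP},
\[
K(r,r',x)=\frac{\gamma(r)\gamma(r')}{(2\pi(r^2+r'^2))^{d/2}}\exp\Big(-\frac{|x|^2}{2(r^2+r'^2)}\Big),
\]
for radii in a compact subinterval of $(0,\infty)$ and any positive $\gamma\in C^1$. They also allow the set of sizes to be reduced to $\{0\}$, with a kernel $K(x)$ of the form~\eqref{eq:K}. The process is then binary branching Brownian motion with pair repulsion, $\gamma$ is automatically constant, and $\lambda=\beta$. The condition $D>0$ cannot be dropped: if $D=0$, $K$ is radial and all divisions occur along one axis, the descendants of a cell remain on a line.
\end{remark}

Section~\ref{sec:model} contains the assumptions and the theorems. In Section~\ref{sec:local} we study a large colony over a bounded time window and show that it follows a local equation. Section~\ref{sec:long} joins the windows together and proves the theorems. Two auxiliary lemmas are proved in the appendix.

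\section{The stochastic system and its limit shape}\label{sec:model}

\subsection{Assumptions}

Sizes belong to $J=[r_-,r_+]\subset[0,\infty)$, and $\X=J\times\R^d$. The initial configuration is finite and nonempty. The sizes form an autonomous branching process, whose mean semigroup and generator are
\[
P_tf(r)=\E_r\sum_{i=1}^{N_t}f(R_i(t)),\qquad \LL f(r)=g(r)f'(r)+\beta(r)\big(2f(\vartheta r)-f(r)\big).
\]

\begin{assumption}[Growth and division]\label{as:size}
The functions $g,\beta\in C^1(J)$ are nonnegative, $g(r_+)=0$, and $\beta(r)=0$ whenever $\vartheta r<r_-$. There are $C,a>0$ and a probability measure $\Pi$ on $J$ such that $\lambda:=\langle\Pi,\beta\rangle>0$ and
\begin{equation}\label{eq:aeg}
|P_tf-\langle\Pi,f\rangle P_t1|\le Ce^{-at}\|f\|_\infty P_t1\qquad\text{for all }t\ge0,\ f\in C(J).
\end{equation}
\end{assumption}

Property~\eqref{eq:aeg} is the usual asynchronous exponential growth, and it does not involve the positions. The following explicit criterion is proved in Appendix~\ref{app:size}.

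\begin{lemma}\label{lem:size}
Assumption~\ref{as:size} holds if $r_->0$, $g,\beta\in C^1(J)$ are nonnegative, $\{g>0\}=[r_-,r_+)$, and $\{\beta>0\}=(r_b,r_+]$ for some $r_b\in[r_-/\vartheta,r_+)$.
\end{lemma}

\begin{assumption}[Interaction]\label{as:K}
The kernel is given by~\eqref{eq:K} with $\rho\ge0$. For some $A\ge1$, the functions $\rho$, $\p_r\rho$, $\nabla_x\rho$, $\nabla_x^2\rho$ are continuous and bounded by $A(1+|x|)^{-d-2}$, and $\rho(r,x)\ge1/A$ for $|x|\le1/A$.
\end{assumption}

We call \emph{genealogy} the family tree together with the division times, the sizes and the directions $e$. It is independent of the Brownian motions. Given the genealogy, \eqref{eq:X} is an equation with smooth Lipschitz drift between divisions. Each family is dominated by a Yule process of rate $\|\beta\|_\infty$, so the system is defined for all times.

We record three consequences of Assumption~\ref{as:size}. First, the division part of $\LL$ is bounded on $C^1(J)$, so $P_tf$ is $C^1$ in $(t,r)$ when $f\in C^1(J)$. Second, $\p_t\log P_t1=P_t\beta/P_t1=\lambda+O(e^{-at})$, whence
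\begin{equation}\label{eq:Pt1}
C^{-1}e^{\lambda t}\le P_t1\le Ce^{\lambda t}.
\end{equation}
Third, choose $t_0$ with $P_{t_0}1\ge2$. Since $\sup_r\E_rN_{t_0}^2<\infty$, every cell divides within time $t_0$ with a probability bounded below. Therefore $(N_{kt_0})_k$ dominates a supercritical Galton--Watson process without deaths, and
\begin{equation}\label{eq:expo}
\liminf_{t\to\infty}t^{-1}\log N_t>0\qquad\text{almost surely.}
\end{equation}

\subsection{Main results}

For a measure $\mu$ on $\X$ of mass $m\in(0,\infty)$, let $\hat\mu$ be the image of $\mu/m$ under $(r,x)\mapsto(r,m^{-1/(d+2)}x)$. Applied to $\sum_i\delta_{(R_i(t),X_i(t))}$, this operation gives the left-hand side of~\eqref{eq:main}, which we denote by $\nu_t$. We write $W_2$ for the quadratic Wasserstein distance. The Barenblatt solution of $\p_\tau p=\frac12\Delta p^2$ with unit mass is
\[
\B_\tau(y)=\frac{(L_\tau^2-|y|^2)_+}{2(d+2)\tau},\qquad L_\tau^{d+2}=\frac{(d+2)^2\tau}{\omega_d}.
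\]
Unless stated otherwise, constants depend only on $d,D,\alpha,\kappa,J,g,\beta$ and $A$. A subscript indicates a further dependence.

\begin{theorem}[Size of the colony]\label{th:size}
Under Assumptions~\ref{as:size} and~\ref{as:K}, there is a deterministic $C$ such that, almost surely, $t^{-1}\log N_t\to\lambda$ and, for all large $t$,
\begin{gather*}
C^{-1}N_t^{\frac2{d+2}}\le\min_{z\in\R^d}\frac1{N_t}\sum_i|X_i-z|^2\le\frac1{N_t}\sum_i|X_i|^2\le CN_t^{\frac2{d+2}},\\
C^{-1}N_t^{\frac2{d+2}}\le\frac1{N_t}\sum_{i,j}K(R_i,R_j,X_i-X_j)\le CN_t^{\frac2{d+2}}.
\end{gather*}
\end{theorem}

\begin{theorem}[Shape of the colony]\label{th:shape}
Under Assumptions~\ref{as:size} and~\ref{as:K}, if $\gamma\equiv1$, then
\[
\lim_{t\to\infty}W_2\big(\nu_t,\Pi\otimes\B_{1/\lambda}\big)=0\qquad\text{almost surely.}
\]
More generally, for every $\delta>0$ there is $\delta'>0$, which depends on $\rho$ only through $A$, such that $\|\gamma-1\|_{C^1(J)}\le\delta'$ implies $\limsup_{t\to\infty} W_2(\nu_t,\Pi\otimes\B_{1/\lambda})\le\delta$ almost surely.
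\end{theorem}

Any constant value of $\gamma$ reduces to $1$ by a change of the unit of length, and the limit is then $\Pi\otimes\B_{\gamma^2/\lambda}$.

\begin{theorem}[Mean-field equation]\label{th:mf}
Under Assumptions~\ref{as:size} and~\ref{as:K}, let $\mu^\infty\ge0$ be the weak solution of~\eqref{eq:MF} for a nonzero initial measure with finite mass and second moment. Then Theorems~\ref{th:size} and~\ref{th:shape} hold with $N_t=\langle\mu_t^\infty,1\rangle$, $\nu_t=\hat\mu_t^\infty$, and sums over cells replaced by integrals against $\mu_t^\infty$.
\end{theorem}

\section{From the particle system to a local equation}\label{sec:local}

\subsection{Scaling}

Fix an integer $T\ge1$ and start the system from a deterministic configuration of $N$ cells. Set
\[
\eps=N^{-1/(d+2)},\qquad Y_i=\eps X_i,\qquad\mu_t=\frac1N\sum_i\delta_{(R_i(t),Y_i(t))},\qquad 0\le t\le T.
\]
For a function $f$ on $\X$, write $f_\eps(r,y)=\eps^{-d}f(r,y/\eps)$ and $f_\eps[\mu](y)=\int f_\eps(r,y-z)\,\mu(\diff r,\diff z)$. With any finite measure $\mu\ge0$ we associate a pressure and a velocity,
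\[
q=\rho_\eps[\mu],\qquad v(r,y)=-\int\rho_\eps(r,z-y)\nabla q(z)\,\diff z,
\]
and the quantities
\[
m=\langle\mu,1\rangle,\quad I=\langle\mu,|y|^2\rangle,\quad E=\tfrac12\|q\|_2^2,\quad H=\langle\mu,|v|^2\rangle,\quad G=\|\nabla q\|_2^2 .
\]
Since $N\eps^{d+2}=1$, Equation~\eqref{eq:X} becomes
\[
\diff Y_i=v_t(R_i,Y_i)\,\diff t+\eps\sqrt{2D}\,\diff B_t^i,\qquad v(R_i,Y_i)=-N\nabla_{Y_i}E .
\]
Differentiating $E$ twice and using $\|\nabla\rho_\eps(r,\cdot)\|_2^2=N\|\nabla\rho(r,\cdot)\|_2^2$, we find
\begin{equation}\label{eq:lap}
\sum_i\Delta_{Y_i}E=-G+\frac1N\sum_i\|\nabla\rho(R_i,\cdot)\|_2^2\le-G+Cm .
\end{equation}
Growth and division act on the pressure through the function
\[
\sigma(r,x)=g(r)\p_r\rho(r,x)+\beta(r)\Big(\int\sum_\pm\rho(\vartheta r,x\pm\alpha\vartheta re)\,\kappa(\diff e)-\rho(r,x)\Big),
\qquad\int\sigma\,\diff x=\LL\gamma .
\]
Let $w(x)=(1+|x|)^{-d-1}$. The lower bound on $\rho$ gives $w\le Cw*\rho(r,\cdot)$ for all $r$. Hence $|f|\le Cw$ implies $|f_\eps[\mu]|\le Cw_\eps*q$. By Young's inequality, and by Nash's inequality for the last bound,
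\begin{equation}\label{eq:dom}
\|\sigma_\eps[\mu]\|_2+\|(|x|\rho)_\eps[\mu]\|_2\le C\sqrt E,\qquad E\le C(m^2+G).
\end{equation}

\subsection{A priori estimates}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\psi_0(y)=|y|^2$ and $\psi_k(y)=|y|^2\chi(|y|/k)^2$ for $k\ge1$. Uniformly in $k$, the function $\sqrt{\psi_k}$ is Lipschitz and $\nabla^2\psi_k$ is bounded. Fix also a sequence $(\varphi_k)_{k\ge0}$ that is dense, for the $C^2$ norm, in the unit ball of $C_c^2(\X)$.

\begin{definition}\label{def:adm}
A curve $(\mu_t)_{0\le t\le T}$ with $m_0=1$ is \emph{admissible} at scale $N$ if, for all $t\in[0,T]$, all $0\le t_1\le t_2\le T$ and all integers $0\le k\le\log N$,
\begin{gather}
C^{-1}e^{\lambda t}\le m_t\le Ce^{\lambda t},\label{A1}\\
\int_0^TG_s\,\diff s\le C_T\log N,\label{A2}\\
E_{t_2}+\int_{t_1}^{t_2}H_s\,\diff s\le E_{t_1}+\int_{t_1}^{t_2}\!\!\int q_s\,\sigma_\eps[\mu_s]\,\diff y\,\diff s+\eps^{1/8},\label{A3}\\
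\langle\mu_t,\psi_k\rangle^{1/2}\le Ce^{\lambda T/2}I_0^{1/2}+C_T\int_0^T\langle\mu_s,|v_s|^2\1_{|y|>k}\rangle^{1/2}\diff s+\eps^{1/8},\label{A4}\\
\Big|\langle\mu_t-\mu_0,\varphi_k\rangle-\int_0^t\langle\mu_s,\LL\varphi_k+v_s\cdot\nabla\varphi_k\rangle\,\diff s\Big|\le\eps^{1/8}.\label{A5}
\end{gather}
The constants are fixed large enough for Propositions~\ref{pr:adm} and~\ref{pr:mf} below, and $C$ does not depend on $T$.
\end{definition}

\begin{proposition}\label{pr:adm}
Let $N$ be large enough, depending on $T$.
\begin{itemize}
\item[(i)] For any initial configuration, with probability at least $1-\eps^{1/2}$, every position $X_i(t)$ with $t\le T$ lies within $C_T\sqrt{N\log N}$ of the initial position of its ancestor.
\item[(ii)] If $\max_i|Y_i(0)|^2\le\eps N$, then $(\mu_t)$ is admissible with probability at least $1-\eps^{1/2}$.
\end{itemize}
\end{proposition}

The main estimate is~\eqref{A2}. By~\eqref{eq:lap}, a rough pressure makes the flow expand volumes in configuration space. The next lemma limits this expansion in spite of the divisions.

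\begin{lemma}\label{lem:jac}
Let $0=t_0<t_1<\dots<t_{k+1}=T$ be at least $\tau$ apart. Consider particles in $\R^d$ with deterministic initial positions. At each time $t_j$, $1\le j\le k$, a prescribed particle $y_i$ is replaced by two particles $y_i\pm\zeta_j$, with $\zeta_j$ prescribed. Between these times the vector of positions solves
\[
\diff Y=b_t(Y)\,\diff t+\varsigma\,\diff B,
\]
where $\varsigma>0$, $b$ is deterministic, $b$ and $\nabla b$ are continuous, and $\|\nabla b\|\le\Lambda$ in operator norm. Let $n$ be the final number of particles and $Z_t=\int_0^t\dive b_s(Y_s)\,\diff s$. If $12dn\Lambda\tau\le1$, then for every Borel function $F\ge0$,
\[
\E\big[e^{Z_T}F(Y_T)\big]\le\big(4\varsigma^{-d}\tau^{-d/2}\big)^n\int_{\R^{dn}}F .
\]
\end{lemma}

\begin{proof}
Define measures $Q_j$ by $\langle Q_j,F\rangle=\E[e^{Z_{t_j}}F(Y_{t_j-})]$. Suppose that, for some $1\le j\le k$, the measure $Q_j$ has a density bounded by $\Theta$.

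Let $y=Y_{t_j-}$, and let $z$ be the increment on $[t_j,t_j+\tau]$ of the noise $\varsigma B$ of one daughter. The density of $z$ is at most $\varsigma^{-d}\tau^{-d/2}$. Moreover $z$ is independent of the past, of the corresponding Brownian bridge, and of all the remaining noise after $t_j$. Freeze the bridge and the remaining noise. For $0\le s\le\tau$,
\[
Y_{t_j+s}=M_s(y,z)+\xi_s+\int_0^sb_{t_j+s'}(Y_{t_j+s'})\,\diff s',\qquad M_s(y,z)=(y,\ y_i+sz/\tau),
\]
where $\xi_s$ does not depend on $(y,z)$. The linear maps $M_s$ satisfy $\|M_s\|\le2$, $\|M_\tau^{-1}\|\le2$ and $\det M_\tau=1$.

By Gr\"onwall's lemma, the derivative of $Y_{t_j+s}$ in $(y,z)$ has norm at most $3$. Hence
\[
Y_{t_j+\tau}=M_\tau\circ(\mathrm{Id}+\Xi)(y,z),\qquad\|\nabla\Xi\|\le6\Lambda\tau\le\frac1{2dn}.
\]
This map is injective, with Jacobian at least $(1-\frac1{2dn})^{dn}\ge\frac12$. Also $|Z_{t_j+\tau}-Z_{t_j}|\le dn\Lambda\tau\le\frac1{12}$. Since the noise is additive, the flow from $t_j+\tau$ to $t_{j+1}$ is a diffeomorphism, and its Jacobian is $\exp(Z_{t_{j+1}}-Z_{t_j+\tau})$ by Liouville's formula.

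Thus $(y,z)\mapsto Y_{t_{j+1}-}$ is injective and $C^1$, with Jacobian at least $\frac14\exp(Z_{t_{j+1}}-Z_{t_j})$. We change variables and then average over the frozen noise. This shows that $Q_{j+1}$ has a density bounded by $4\varsigma^{-d}\tau^{-d/2}\Theta$.

On $[0,t_1)$ we use the same argument, with $z$ the vector of the increments of all $n-k$ initial particles. It bounds the density of $Q_1$ by $4(\varsigma^{-d}\tau^{-d/2})^{n-k}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:adm}]
\emph{Step 1. The genealogy.} Outside an event of probability $C_T/N$, the following three properties hold.

First, \eqref{A1} holds. Indeed, the $N$ families are independent and their cardinalities are dominated by a geometric variable, so $\mathrm{Var}(m_t)\le C_T/N$. We use~\eqref{eq:Pt1}, Chebyshev's inequality at integer times, and the monotonicity of $m_t$.

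Second, no family has more than $\sqrt N$ members, by the same domination.

Third, the division times and the endpoints $0,T$ are at least $N^{-3}$ apart. Indeed, as long as $m_t\le C_T$, there are at most $C_TN$ divisions and their total rate is at most $C_TN$.

\medskip\noindent\emph{Step 2. The gradient estimate and the displacements.} Condition on such a genealogy. The noise accumulated along a line of descent is a Brownian motion. So, outside an event of probability $C_T/N$, the noise and the offsets at divisions together displace each line by at most $C\eps\sqrt N$ in the variable $Y$.

The drift $b=(-N\nabla_{Y_i}E)_i$ has components bounded by $C_TN$, and $\|\nabla b\|\le C_TN$. By~\eqref{eq:lap},
\[
\dive b\ge NG-C_TN.
\]
Apply Lemma~\ref{lem:jac} with $\tau=N^{-3}$ and $\varsigma=\eps\sqrt{2D}$. Let $F$ be the indicator that each final particle lies within distance $N^2$ of the initial position of its ancestor. We get $\E[e^{Z_T}F(Y_T)]\le\exp(C_TN\log N)$, and $F(Y_T)=1$ outside the event just excluded. Markov's inequality gives $Z_T\le C_TN\log N$ outside a further event of probability $1/N$. This proves~\eqref{A2}.

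Next, $|v|\le\|\rho_\eps(r,\cdot)\|_2\sqrt G\le C\eps\sqrt{NG}$. By~\eqref{A2}, each line of descent therefore moves by at most $C_T\eps\sqrt{N\log N}$ in the variable $Y$, which proves (i). Under the hypothesis of (ii), it also gives
\begin{equation}\label{eq:max}
\sup_{t\le T}\max_i|Y_i(t)|^2\le3\eps N .
\end{equation}

We now remove the conditioning and let $\Omega_0$ be the event on which \eqref{A1}, \eqref{A2} and~\eqref{eq:max} hold. Each local martingale $M$ below has a continuous predictable bracket, which is at most $C_T\eps$ on $\Omega_0$. Stopping and Doob's inequality give
\[
\PP\big(\Omega_0\cap\{\sup\nolimits_{t\le T}|M_t|\ge\eps^{1/6}\}\big)\le C_T\eps^{2/3}.
\]
There are $O(\log N)$ such martingales, so we may assume that all of them are bounded by $\eps^{1/6}$.

\medskip\noindent\emph{Step 3. The energy inequality.} A division changes $q$ by a function whose squared $L^2$ norm is at most $CN^{-2}\eps^{-d}=C\eps^2/N$. By It\^o's formula and~\eqref{eq:lap},
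\[
\diff E\le\Big(-H+\int q\,\sigma_\eps[\mu]+C\eps^2m\Big)\diff t+\diff M .
\]
We have $|\nabla_{Y_i}E|^2\le CE/N$, and the squared jumps of $E$ are at most $C\eps^2(1+E)/N$. Hence $\diff\langle M\rangle\le C\eps^2m(1+E)\,\diff t$. By~\eqref{eq:dom} and~\eqref{A2}, $\langle M\rangle_T\le C_T\eps^2\log N$ on $\Omega_0$. This proves~\eqref{A3}.

\medskip\noindent\emph{Step 4. Second moments.} Let $h_t=P_{T-t}1$, so that $\p_th+\LL h=0$ and $1\le h\le Ce^{\lambda T}$. Put $\Psi_t=\eps^2+\langle\mu_t,h_t\psi_k\rangle$. Since the daughters are placed symmetrically, the drift of $\Psi$ on $\Omega_0$ is at most
\[
\langle\mu,h\,v\cdot\nabla\psi_k\rangle+C_T\eps^2\le C_T\sqrt\Psi\,\big(\langle\mu,|v|^2\1_{|y|>k}\rangle^{1/2}+\eps\big).
\]
By~\eqref{eq:max}, the bracket of its martingale part grows on $\Omega_0$ at a rate at most
\[
C_TN^{-1}\langle\mu,(\psi_k+\eps^2)^2\rangle\le C_T\eps\Psi .
\]
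By concavity, $\sqrt{\Psi_t}\le\sqrt{\Psi_0}+\int_0^t\diff\Psi_s/(2\sqrt{\Psi_{s-}})$. The martingale part of this integral has bracket at most $C_T\eps$. Since $\sqrt{\Psi_0}\le\eps+Ce^{\lambda T/2}I_0^{1/2}$, we obtain~\eqref{A4}.

\medskip\noindent\emph{Step 5. The weak formulation.} By It\^o's formula, the expression inside the absolute value in~\eqref{A5} is the sum of a term bounded by $C_T\eps^2$ and a martingale with bracket at most $C_T/N$ on $\Omega_0$. This proves~\eqref{A5}. The total probability of the excluded events is at most $C_T\eps^{2/3}\log N\le\eps^{1/2}$.
\end{proof}

\subsection{Compactness}

The rest of this section is deterministic. Let $\eta_h$ be a smooth, even, nonnegative mollifier supported in the ball of radius $h$. In the next lemma $G$ only appears multiplied by a power of $\eps$, which makes the logarithm in~\eqref{A2} harmless.

\begin{lemma}\label{lem:virial}
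For every finite measure $\mu\ge0$, every $\xi\in C_b^1(\R^d;\R^d)$ and every $h>0$,
\begin{gather}
\Big|\langle\mu,v\cdot\xi\rangle-\frac12\int q^2\dive\xi\Big|\le C\eps\|\nabla\xi\|_\infty(m^2+G),\label{eq:virial}\\
\|q-q*\eta_h\|_2^2\le2h\sqrt{mH}+C\sqrt\eps\,(m^2+G).\label{eq:modulus}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\langle\mu,v\cdot\xi\rangle=-\int\nabla q(z)\cdot\int\xi(y)\rho_\eps(r,z-y)\,\mu(\diff r,\diff y)\,\diff z .
\]
Replacing $\xi(y)$ by $\xi(z)$ gives $\frac12\int q^2\dive\xi$. The error is at most $\eps\|\nabla\xi\|_\infty\int|\nabla q|\,(|x|\rho)_\eps[\mu]$, and~\eqref{eq:virial} follows from~\eqref{eq:dom}.

Let $f=q^2*\eta_{\sqrt\eps}$. Apply~\eqref{eq:virial} to $\xi*\eta_{\sqrt\eps}$ and take the supremum over $|\xi|\le1$. This gives
\[
\|\nabla f\|_1\le2\sqrt{mH}+C\sqrt\eps\,(m^2+G).
\]
Moreover $\|f-q^2\|_1\le2\sqrt\eps\,\|q\|_2\|\nabla q\|_2\le C\sqrt\eps\,(m^2+G)$. Since $q\ge0$, for $|z|\le h$ we have
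\[
\|q(\cdot+z)-q\|_2^2\le\|q^2(\cdot+z)-q^2\|_1\le h\|\nabla f\|_1+2\|f-q^2\|_1 .
\]
Averaging in $z$ proves~\eqref{eq:modulus}, with a constant that is uniform for $h\le1$. We only use this range of $h$.
\end{proof}

\begin{lemma}\label{lem:bounds}
For $N$ large enough, depending on $T$, every admissible curve satisfies
\begin{gather}
\sup_{t\le T}E_t+\int_0^TH_t\,\diff t\le C_T(1+E_0),\qquad \sup_{1\le t\le T}E_t\le C_T\big(1+\sqrt{E_0}\big),\label{eq:Ebound}\\
\sup_{t\le T}I_t\le Ce^{\lambda T}I_0+C_T(1+E_0).\label{eq:Ibound}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|q*\eta_1\|_2\le Cm$. So~\eqref{eq:modulus} with $h=1$, together with~\eqref{A1} and~\eqref{A2}, gives
\begin{equation}\label{eq:coer}
E_t\le C_T\big(1+\sqrt{H_t}\big)+e_t,\qquad e_t\ge0,\quad\int_0^Te_t\,\diff t\le1 .
\end{equation}
Hence $\int q\,\sigma_\eps[\mu]\le CE\le\frac12H+C_T(1+e)$, and~\eqref{A3} becomes
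\[
E_{t_2}+\frac12\int_{t_1}^{t_2}H_t\,\diff t\le E_{t_1}+C_T.
\]
The choice $t_1=0$ proves the first bound. For the second, average over $t_1\in(0,1)$ and use~\eqref{eq:coer} and the first bound. Finally, \eqref{eq:Ibound} follows from~\eqref{A4} with $k=0$.
\end{proof}

\subsection{Convergence}

When $\gamma\equiv1$, the limit is the local equation of~\cite{DHHP}, with growth and division and without diffusion:
\begin{equation}\label{eq:local}
\p_tu=\nabla_y\cdot(u\nabla p)+\LL^*u,\qquad p=\int_Ju(\diff r,\cdot).
\end{equation}
Defining $c\in[0,\|\beta\|_\infty]$ by $cp=\int_J\beta(r)\,u(\diff r,\cdot)$, we obtain for the spatial density the equation
\begin{equation}\label{eq:pme}
\p_tp=\tfrac12\Delta p^2+cp .
\end{equation}
Let $\Sg_\tau$ be the semigroup of $\p_\tau p=\frac12\Delta p^2$ on $L^1(\R^d)$. The following lemma is proved in Appendix~\ref{app:pme}.

\begin{lemma}\label{lem:pme}
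Let $0\le c\in L^\infty$. Let $p\ge0$ belong to $L^\infty(0,T;L^1\cap L^2)\cap L^3((0,T)\times\R^d)$, be continuous from $[0,T]$ to $\mathcal D'(\R^d)$, and solve~\eqref{eq:pme} in distributions.
\begin{itemize}
\item[(i)] If $cp\le b(t)p$ on $(s,T)$ for a bounded function $b\ge0$, then for $s\le t\le T$,
\[
p_t\le e^{\int_s^tb}\,\Sg_\tau p_s,\qquad\tau=\int_s^te^{\int_s^{t'}b}\,\diff t' .
\]
\item[(ii)] For every $t_1>0$, we have $p\in L^\infty$, $\nabla p\in L^4$ and $\p_tp,\nabla^2(p^2)\in L^2$ on $(t_1,T)\times\R^d$. For $t_1\le t_2\le T$,
\begin{equation}\label{eq:energy}
\frac12\|p_{t_2}\|_2^2+\int_{t_1}^{t_2}\!\!\int p|\nabla p|^2=\frac12\|p_{t_1}\|_2^2+\int_{t_1}^{t_2}\!\!\int cp^2 .
\end{equation}
\item[(iii)] If $|z|$ is bounded by a multiple of $p$ and $\p_tz=\nabla\cdot(z\nabla p)$ on $(0,T)\times\R^d$, then $t\mapsto\int z_+\,\diff y$ is almost everywhere equal to a constant.
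\end{itemize}
\end{lemma}

By a \emph{solution} of~\eqref{eq:local} on $[0,T]$ we mean a narrowly continuous curve of finite nonnegative measures $u_t$ on $\X$ with two properties: its spatial marginal $p$ satisfies the hypotheses of Lemma~\ref{lem:pme}, and~\eqref{eq:local} holds against test functions in $C_c^1((0,T)\times\X)$. We shall not need uniqueness.

\begin{proposition}\label{pr:conv}
Let $\rho^n$ satisfy Assumption~\ref{as:K} with a common constant $A$, and suppose that $\gamma^n\to1$ in $C^1(J)$. Let $\mu^n$ be corresponding admissible curves on $[0,T]$, at scales tending to infinity, with $\sup_n(E_0^n+I_0^n)<\infty$. Then a subsequence converges narrowly, uniformly on $[0,T]$, to a solution $u$ of~\eqref{eq:local}. Along this subsequence,
\begin{equation}\label{eq:tail}
\lim_{k\to\infty}\limsup_{n\to\infty}\int_0^T\langle\mu_t^n,|v_t^n|^2\1_{|y|>k}\rangle^{1/2}\,\diff t=0 .
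\end{equation}
\end{proposition}

\begin{proof}
Constants may depend here on $T$ and on the initial bound. By Lemma~\ref{lem:bounds}, the quantities $E^n_t$, $I^n_t$ and $\int_0^TH^n_t\,\diff t$ are bounded.

\medskip\noindent\emph{Step 1. Extraction.} The measures $\mu_t^n$ are uniformly tight. For fixed $k$, \eqref{A5} gives $|\langle\mu_t^n-\mu_s^n,\varphi_k\rangle|\le C|t-s|^{1/2}+o(1)$. The Arzel\`a--Ascoli argument provides a subsequence that converges uniformly to a narrowly continuous curve $u$.

After a further extraction, $v^n\mu^n\,\diff t$ converges weakly to $Vu\,\diff t$ with $V\in L^2(u\,\diff t)$, and $L^2$ norms are lower semicontinuous under this convergence~\cite[Theorem 5.4.4]{AGS}. By~\eqref{A5},
\begin{equation}\label{eq:V}
\p_tu+\nabla_y\cdot(Vu)=\LL^*u .
\end{equation}
At this stage $V$ may depend on $r$.

\medskip\noindent\emph{Step 2. Strong convergence of the pressure.} Let $p_t$ be the spatial marginal of $u_t$. Since $\gamma^n\to1$, we have $q_t^n\to p_t$ narrowly, and so $p\in L^\infty(0,T;L^1\cap L^2)$.

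For fixed $h\le1$ and $t$, the bounded functions $q_t^n*\eta_h$ converge to $p_t*\eta_h$ pointwise. By Scheff\'e's lemma they converge in $L^1$, hence in $L^2$. By~\eqref{eq:modulus} and~\eqref{A2},
\[
\limsup_n\int_0^T\|q^n-q^n*\eta_h\|_2^2\,\diff t\le Ch.
\]
Therefore $q^n\to p$ in $L^2((0,T)\times\R^d)$. We may assume that $E_t^n\to\frac12\|p_t\|_2^2$ for almost every $t$.

\medskip\noindent\emph{Step 3. The mean velocity.} Let $\bar V(t,y)$ be the mean of $V$ under the conditional law of $r$ given $y$. Passing to the limit in~\eqref{eq:virial}, we get $p\bar V=-\frac12\nabla p^2$. Integrating~\eqref{eq:V} in $r$ then shows that $p$ solves~\eqref{eq:pme}.

Moreover $|\nabla p^{3/2}|\le\frac32\sqrt p\,|\bar V|\in L^2$. The inequality $\|f\|_2\le C(\|\nabla f\|_2+\|f\|_{4/3})$, applied to $f=p_t^{3/2}$, gives $p\in L^3$. So Lemma~\ref{lem:pme} applies.

\medskip\noindent\emph{Step 4. All sizes have the same velocity.} The functions $\sigma^n_\eps[\mu^n]$ are bounded in $L^2$ by~\eqref{eq:dom}. They converge weakly to $cp$, because $\LL\gamma^n\to\beta$ uniformly. We pass to the limit in~\eqref{A3} and compare with~\eqref{eq:energy}. For almost all $0<t_1<t_2<T$, this gives
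\[
\limsup_n\int_{t_1}^{t_2}H^n_t\,\diff t\le\int_{t_1}^{t_2}\!\!\int p|\nabla p|^2 .
\]
Let $\xi\in C_c^\infty([0,T]\times\R^d;\R^d)$. Expanding the square and using~\eqref{eq:virial} for the cross term, we obtain
\begin{equation}\label{eq:strong}
\limsup_n\int_{t_1}^{t_2}\langle\mu^n_t,|v^n-\xi|^2\rangle\,\diff t\le\int_{t_1}^{t_2}\!\!\int p\,|\nabla p+\xi|^2 .
\end{equation}
The left-hand side is at least $\int_{t_1}^{t_2}\langle u_t,|V-\xi|^2\rangle\,\diff t$. Letting $\xi\to-\nabla p$ in $L^2(p\,\diff y\,\diff t)$ shows that $V=-\nabla p$ almost everywhere for $u\,\diff t$. Thus $u$ solves~\eqref{eq:local}.

Finally, $|v^n|\1_{|y|>k}\le|v^n-\xi|$ once $\xi$ vanishes for $|y|>k$. By~\eqref{eq:strong}, the interval $(t_1,t_2)$ contributes nothing to the limit in~\eqref{eq:tail}. The rest of $(0,T)$ contributes at most $C(t_1+T-t_2)^{1/2}$, which is arbitrarily small.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

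\subsection{Size of the colony}

For integers $n$ and $T$, the \emph{window} $[n,n+T]$ is the process restarted at time $n$ and rescaled as in Section~\ref{sec:local}, with $N=N_n$ and $\eps=\eps_n:=N_n^{-1/(d+2)}$.

\begin{proof}[Proof of Theorem~\ref{th:size}]
\emph{Step 1. Late windows are admissible.} By~\eqref{eq:expo}, almost surely $\sum_n\eps_n^{1/2}<\infty$ and $n=O(\log N_n)$. We use the Markov property and the conditional Borel--Cantelli lemma. Proposition~\ref{pr:adm}(i) with $T=1$, summed over the windows, gives
\[
\max_i|X_i(n)|^2=O(N_n\log^3N_n)\qquad\text{almost surely.}
\]
This is eventually smaller than $N_n/\eps_n$, which is the hypothesis of Proposition~\ref{pr:adm}(ii). We apply the conditional Borel--Cantelli lemma again, along each residue class modulo $T$, and obtain:
\begin{equation}\label{eq:late}
\text{almost surely, for every $T$, the window $[n,n+T]$ is admissible for all large $n$.}
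\end{equation}
No further probabilistic argument is needed. In particular, \eqref{A1} gives $|\log(N_{n+T}/N_n)-\lambda T|\le\log C$ for large $n$. As $T$ is arbitrary, $t^{-1}\log N_t\to\lambda$.

\medskip\noindent\emph{Step 2. Upper bounds.} Let $\theta=\frac{d+4}{d+2}$ and
\[
\mathcal E_t=\tfrac12N_t^{-\theta}\sum_{i,j}K(R_i,R_j,X_i-X_j),\qquad\mathcal I_t=N_t^{-\theta}\sum_i|X_i|^2 .
\]
In the window starting at $n$ we have $\mathcal E_{n+t}=m_t^{-\theta}E_t$ and $\mathcal I_{n+t}=m_t^{-\theta}I_t$.

For large $n$, \eqref{eq:Ebound} with $T=2$ gives $\mathcal E_{n+t}\le C(1+\sqrt{\mathcal E_n})$ for $t\in[1,2]$. By iteration, $\limsup_t\mathcal E_t\le C$. Next, \eqref{A1} and~\eqref{eq:Ibound} give
\[
\mathcal I_{n+t}\le Ce^{-2\lambda T/(d+2)}\,\mathcal I_n+C_T(1+\mathcal E_n),\qquad t\in[T-1,T].
\]
We choose $T$ so that the coefficient of $\mathcal I_n$ is at most $\frac12$, and iterate. Hence there is a deterministic $C_0$ such that
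\begin{equation}\label{eq:C0}
\limsup_{t\to\infty}\,(\mathcal E_t+\mathcal I_t)<C_0 .
\end{equation}

\medskip\noindent\emph{Step 3. Lower bounds.} Rescale the configuration at time $t$ with $N=N_t$, and let $s^2=\langle\nu_t,|y-z|^2\rangle$ for some $z\in\R^d$. At least half of the cells lie within $\sqrt2s$ of $z$. By Assumption~\ref{as:K}, the integral of $q$ over the ball of centre $z$ and radius $\sqrt2s+\eps$ is then at least $C^{-1}$. The Cauchy--Schwarz inequality gives
\[
\mathcal E_t\,(\sqrt2s+\eps)^d\ge C^{-1}.
\]
Together with~\eqref{eq:C0}, this proves both lower bounds.
\end{proof}

\subsection{Relaxation for the local equation}

\begin{proposition}\label{pr:relax}
Let $u^n$ be solutions of~\eqref{eq:local} on $[0,t_n]$, with $t_n\to\infty$. Suppose that the $u_0^n$ have mass one and bounded second moments. Then $W_2(\hat u^n_{t_n},\Pi\otimes\B_{1/\lambda})\to0$.
\end{proposition}

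\begin{proof}
We omit the index $n$ where possible.

\medskip\noindent\emph{Step 1. The sizes relax at each point.} We claim that, for $f\in C^1(J)$,
\begin{equation}\label{eq:pointwise}
\Big|\int_Jf(r)\,u_t(\diff r,\cdot)-\langle\Pi,f\rangle\,p_t\Big|\le Ce^{-at}\|f\|_\infty\,p_t .
\end{equation}
This is clear for $t\le1$. For $t>1$, let
\[
\tilde f=f-\langle\Pi,f\rangle-Ce^{-a(t-1)}\|f\|_\infty,
\]
with the constant of~\eqref{eq:aeg}. Then $P_{t-s}\tilde f\le0$ for $0\le s\le1$. Put $z_s=\int_JP_{t-s}\tilde f(r)\,u_s(\diff r,\cdot)$ for $0\le s\le t$. This function is bounded by a multiple of $p_s$, and it is nonpositive for $s\le1$.

Testing~\eqref{eq:local} with $P_{t-s}\tilde f(r)\,\varphi(s,y)$ gives $\p_sz=\nabla\cdot(z\nabla p)$. By Lemma~\ref{lem:pme}(iii), $z_s\le0$ for almost every $s<t$. By narrow continuity, $z_t\le0$. The same argument for $-f$ proves~\eqref{eq:pointwise}.

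\medskip\noindent\emph{Step 2. Comparison with the porous medium equation.} The semigroup $\Sg_\tau$ contracts $W_2$ between probability densities~\cite{Otto,AGS}. Comparing with $\B_{\tau'}$ and letting $\tau'\to0$, we get
\begin{equation}\label{eq:otto}
W_2(\Sg_\tau f,\B_\tau)^2\le\int|y|^2f\,\diff y\qquad\text{for every probability density }f .
\end{equation}
Taking $f=\beta$ in~\eqref{eq:pointwise} gives $|c-\lambda|\le C_1e^{-at}$ where $p>0$. Let $b(t)=\lambda+C_1e^{-at}$ and $m_t=\int p_t$. Since $m_t'=\int cp$, we have $m_t\ge C^{-1}e^{\lambda t}$.

Lemma~\ref{lem:pme}(i) from time $0$, together with~\eqref{eq:otto}, shows that $\int|y|^2p_s\le C_s$ uniformly in $n$. Now apply Lemma~\ref{lem:pme}(i) from time $s$ and use the scaling $\Sg_\tau(mf)=m\Sg_{m\tau}f$. We find
\[
p_t\le\bar m_t\,\Sg_{\bar\tau}(p_s/m_s),\qquad\bar m_t=m_se^{\int_s^tb},\qquad\bar\tau=\int_s^t\bar m_{t'}\,\diff t',
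\]
and $1\le\bar m_t/m_t\le\exp(Ce^{-as})$.

\medskip\noindent\emph{Step 3. The limit.} Take $t=t_n$, and let $s=s_n\to\infty$ so slowly that $t-s\to\infty$ and $C_sm_t^{-2/(d+2)}\to0$. Then $\bar m_t/m_t\to1$ and $\bar\tau/m_t\to1/\lambda$.

Let $f^n$ be the image of $\Sg_{\bar\tau}(p_s/m_s)$ under the dilation $y\mapsto m_t^{-1/(d+2)}y$. This dilation maps $\B_{\bar\tau}$ to $\B_{\bar\tau/m_t}$. By~\eqref{eq:otto}, $f^n\to\B_{1/\lambda}$ in $W_2$.

The spatial marginal of $\hat u^n_{t_n}$ is a probability density bounded by $(1+o(1))f^n$. It therefore converges narrowly to $\B_{1/\lambda}$, with uniformly integrable second moments. By~\eqref{eq:pointwise}, $\hat u^n_{t_n}$ converges narrowly to $\Pi\otimes\B_{1/\lambda}$. As $J$ is compact, the convergence holds in $W_2$.
\end{proof}

\subsection{Shape of the colony}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
It suffices to prove the second assertion. Fix $\delta>0$ and let $C_0$ be as in~\eqref{eq:C0}. By Proposition~\ref{pr:relax}, for all large $T$, every solution of~\eqref{eq:local} on $[0,T]$ with unit initial mass and initial second moment at most $C_0$ satisfies
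\begin{equation}\label{eq:third}
W_2(\hat u_t,\Pi\otimes\B_{1/\lambda})\le\delta/3\qquad\text{for }t\in[T-1,T].
\end{equation}
We fix such an integer $T$, large enough that the right-hand side of~\eqref{eq:defect} below is at most $\delta^2/9$.

We claim that there is $\delta'>0$ with the following property. If $\|\gamma-1\|_{C^1}\le\delta'$, then every admissible curve at a scale $N\ge1/\delta'$ with $E_0+I_0\le C_0$ satisfies
\[
W_2(\hat\mu_t,\Pi\otimes\B_{1/\lambda})\le\delta\qquad\text{for }t\in[T-1,T].
\]
In the window starting at $n$ we have $\hat\mu_t=\nu_{n+t}$. So the theorem follows from this claim, \eqref{eq:late} and~\eqref{eq:C0}.

If the claim fails, there are curves $\mu^n$ as in Proposition~\ref{pr:conv} and times $t_n\to t$ in $[T-1,T]$ at which the distance exceeds $\delta$. Along a subsequence, $\hat\mu^n_{t_n}\to\hat u_t$ narrowly, where $u$ satisfies~\eqref{eq:third}. By~\eqref{A4}, \eqref{eq:tail} and~\eqref{A1},
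\begin{equation}\label{eq:defect}
\lim_{k\to\infty}\limsup_{n\to\infty}\,\langle\hat\mu^n_{t_n},|y|^2\1_{|y|>k}\rangle\le CC_0\,e^{\lambda T}e^{-\theta\lambda T}=CC_0\,e^{-2\lambda T/(d+2)},
\end{equation}
with $C$ independent of $T$.

Project the spatial variable onto the ball of radius $k$. The projected measures converge in $W_2$, and the projection moves a measure $\nu$ by at most $\langle\nu,|y|^2\1_{|y|>k}\rangle^{1/2}$. Letting $k\to\infty$, we get $\limsup_nW_2(\hat\mu^n_{t_n},\hat u_t)\le\delta/3$. Together with~\eqref{eq:third}, this contradicts the choice of $\mu^n$ and $t_n$.
\end{proof}

\subsection{The mean-field equation}

The proofs of Theorems~\ref{th:size} and~\ref{th:shape} use the particle system only through~\eqref{eq:late}. For a solution of~\eqref{eq:MF}, the mass $N_t=\langle\mu_0^\infty,P_t1\rangle$ tends to infinity. Theorem~\ref{th:mf} therefore follows from the next statement.

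\begin{proposition}\label{pr:mf}
Let $\mu^\infty$ be as in Theorem~\ref{th:mf}, with initial mass $N$. Let $\mu_t$ be the image of $\mu_t^\infty/N$ under $(r,x)\mapsto(r,\eps x)$. If $N$ is large enough, depending on $T$, then $(\mu_t)_{t\le T}$ is admissible.
\end{proposition}

\begin{proof}
Estimate~\eqref{A1} follows from~\eqref{eq:Pt1}. Regard the field $v_t$ as given; it satisfies $|v|+|\nabla v|\le C_TN$. The equation for $\mu$ is then linear with regular bounded coefficients, and its measure solution is unique by duality. Hence $\mu_t$ is the mean measure of a branching system that starts from one cell of law $\mu_0$, and whose cells diffuse independently in the field $v$. In particular, second moments stay finite.

The computations in Steps 3--5 of the proof of Proposition~\ref{pr:adm} apply without martingale terms, and give \eqref{A3}--\eqref{A5}. For instance, the energy balance is
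\[
E'=-H-D\eps^2G+\int q\,\sigma_\eps[\mu].
\]

It remains to prove~\eqref{A2}. Since $\langle\mu,\dive v\rangle=G$, the branching system above satisfies $\E Z_T=\int_0^TG_t\,\diff t$, in the notation of Lemma~\ref{lem:jac}. Condition on its initial position $y_0$ and on its genealogy, and denote the conditional expectation by $\E'$. Let $n$ be the final number of cells, and let $\tau_0$ be the smallest gap between the division times and the endpoints $0,T$. Apply Lemma~\ref{lem:jac} with
\[
\Lambda=C_TN,\qquad\tau=\min\big(\tau_0,(12dn\Lambda)^{-1}\big),\qquad F(y)=\exp\Big(-\frac1N\sum_i|y_i-y_0|\Big).
\]
By Jensen's inequality,
\[
\E'Z_T\le\log\E'\big[e^{Z_T}F(Y_T)\big]-\E'\log F(Y_T)\le C_T\,n\big(\log N+|\log\tau_0|+n\big).
\]
The domination by a Yule process gives $\E n^2\le C_T$ and $\PP(\tau_0\le x)\le C_Tx$. Taking expectations proves~\eqref{A2}.
\end{proof}

\section{Conclusion and perspectives}

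In the model~\eqref{eq:X}--\eqref{eq:R}, a macroscopic description emerges from a single cell, with no tuning of parameters. The colony spreads on the scale $N_t^{1/(d+2)}$. When $\gamma$ is constant, it forgets its initial state and its microscopic anisotropy, and sizes become independent of rescaled positions. Theorem~\ref{th:size} also shows that the mean overlap of a cell with the others grows like $N_t^{2/(d+2)}$. The regime with a bounded number of neighbours, discussed in~\cite{DHHP}, is therefore transient in this model. We have not derived a hydrodynamic limit for that regime.

Several questions remain. We do not identify the shape when $\gamma$ is far from constant, as for the choice $\gamma(r)=r$ in the simulations of~\cite{DHHP}. Cells then have different mobilities, so that sorting and the instabilities observed in~\cite{LLP} may persist. Convergence in $W_2$ gives the asymptotics of the radius of gyration and of the inertia tensor, but it does not locate the outermost cell. Finally, our compactness argument provides no rate of convergence.

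\appendix

\section{The porous medium equation with a bounded growth rate}\label{app:pme}

We use the following classical facts~\cite{Vaz}. For nonnegative $p_0\in L^1\cap L^2$ and $S\in L^1(0,T;L^1\cap L^2)$, the equation $\p_tp=\frac12\Delta p^2+S$ has a nonnegative mild solution in $C([0,T];L^1)$. It solves the equation in distributions, and satisfies $p\in L^\infty(0,T;L^2)$ and $\nabla p^{3/2}\in L^2$, hence $p\in L^3$. Two mild solutions obey
\begin{equation}\label{eq:contr}
\|(p_t-\tilde p_t)_+\|_1\le\|(p_s-\tilde p_s)_+\|_1+\int_s^t\|(S-\tilde S)_+\|_1\,\diff t' .
\end{equation}
Finally, $\|\Sg_\tau f\|_\infty\le C\tau^{-d/(d+2)}\|f\|_1^{2/(d+2)}$.

\begin{proof}[Proof of Lemma~\ref{lem:pme}]
Constants may depend here on $p$, $c$ and $z$.

\medskip\noindent\emph{Step 1. Comparison.} We first show, by Oleinik's argument, that $p$ coincides with the mild solution $p^*$ with datum $p_0$ and source $cp$. Let $w=p-p^*\in L^3$ and $F=\frac12(p^2-(p^*)^2)\in L^{3/2}$. Their spatial mollifications satisfy $w_h(t)=\Delta\int_0^tF_h$, so that
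\[
\int_0^T\!\!\int w_hF_h=-\frac12\Big\|\nabla\int_0^TF_h\Big\|_2^2\le0 .
\]
Letting $h\to0$ gives $\iint(p-p^*)^2(p+p^*)\le0$, that is, $p=p^*$.

Hence~\eqref{eq:contr} applies to all solutions in the class of the lemma. The right-hand side $\tilde p$ of the inequality in (i) is such a solution on $(s,T)$, with source $b\tilde p$. Since $(cp-b\tilde p)_+\le b\,(p-\tilde p)_+$, Gr\"onwall's lemma proves (i). In the same way, $p$ is uniquely determined by $p_0$ and $c$.

\medskip\noindent\emph{Step 2. Regularity.} By (i), $p$ is bounded away from $t=0$. After a time shift we may assume that $p_0$ is bounded. Choose uniformly bounded, nonnegative, smooth and compactly supported functions $c_n$ and $f_n$, with $c_n\to c$ almost everywhere and $f_n\to p_0$ in $L^1$. Choose $\delta_n\downarrow0$ such that $\delta_nc_n\to0$ in $L^\infty(0,T;L^1)$.

Let $p_n$ solve~\eqref{eq:pme} with coefficient $c_n$ and datum $\delta_n+f_n$. This problem is uniformly parabolic. Its solution is smooth, $p_n\ge\delta_n$, and $p_n-\delta_n$ decays rapidly at infinity with its derivatives. By the maximum principle and integration in space, $p_n-\delta_n$ and $c_np_n$ are bounded in $L^\infty(0,T;L^1\cap L^\infty)$. Testing with $p_n-\delta_n$ bounds $\iint p_n|\nabla p_n|^2$.

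Dropping the index $n$, we compute
\begin{align*}
\frac{\diff}{\diff t}\int p|\nabla p|^2&=-\int\big(|\nabla p|^2+2p\Delta p\big)\big(\tfrac12\Delta p^2+cp\big)\\
&=-\int p^2\big(|\nabla^2p|^2+(\Delta p)^2\big)-\int cp\,\big(|\nabla p|^2+2p\Delta p\big)\\
&\le-\int p^2|\nabla^2p|^2+\int c^2p^2 .
\end{align*}
The second line uses Bochner's formula in the form
\[
\frac12\int|\nabla p|^2\Delta p^2=\int p^2|\nabla^2p|^2-\int p^2(\Delta p)^2-2\int p|\nabla p|^2\Delta p .
\]
Multiplying by $t$ and integrating in time bounds $\iint t\,p^2|\nabla^2p|^2$. Moreover,
\[
\int|\nabla p|^4=-\int p\,\nabla\cdot(|\nabla p|^2\nabla p)\le C\Big(\int p^2|\nabla^2p|^2\Big)^{1/2}\Big(\int|\nabla p|^4\Big)^{1/2}.
\]
So on each strip $(t_1,T)\times\R^d$, the sequence $\nabla p_n$ is bounded in $L^4$, and $\nabla^2(p_n^2)$ and $\p_tp_n$ are bounded in $L^2$.

A subsequence converges almost everywhere to a solution in $L^\infty(0,T;L^1\cap L^\infty)$ with datum $p_0$ and coefficient $c$. By Step 1 this solution is $p$, which therefore has the stated regularity. Testing~\eqref{eq:pme} with $p$ times a cut-off function, and removing the cut-off, gives~\eqref{eq:energy}.

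\medskip\noindent\emph{Step 3. Renormalisation.} We work on $(t_1,T)\times\R^d$. For $\delta>0$, set
\[
z^\delta=\chi(p/\delta)\,z,\qquad V^\delta=-\chi(2p/\delta)\nabla p=-\frac{\chi(2p/\delta)}{2p}\nabla p^2 .
\]
By (ii), $V^\delta\in L^2(t_1,T;H^1_{\rm loc})$, and $V^\delta=-\nabla p$ wherever $z^\delta\ne0$. The function $\chi(p/\delta)$ belongs to $H^1_{\rm loc}$ in space and time, and the divergence-free field $(z,-z\nabla p)$ belongs to $L^2_{\rm loc}$. The product rule therefore gives
\[
\p_tz^\delta+\nabla\cdot(z^\delta V^\delta)=S^\delta:=\frac z\delta\,\chi'(p/\delta)\big(\p_tp-|\nabla p|^2\big).
\]
Since $|z|\le Cp$, we have $|S^\delta|\le C\1_{\{\delta<p<2\delta\}}(|\p_tp|+|\nabla p|^2)$. By (ii), this tends to zero in $L^2$ as $\delta\to0$.

The commutator lemma of~\cite{DL} applies to bounded solutions of a continuity equation whose field is in $L^1(W^{1,1}_{\rm loc})$ and whose source is in $L^1_{\rm loc}$. For $\Phi\in C^1(\R)$ it gives
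\[
\p_t\Phi(z^\delta)+\nabla\cdot\big(\Phi(z^\delta)V^\delta\big)=\big(\Phi(z^\delta)-z^\delta\Phi'(z^\delta)\big)\dive V^\delta+\Phi'(z^\delta)S^\delta .
\]
Letting $\Phi$ approach the positive part, we see that $\p_tz_+^\delta-\nabla\cdot(z_+^\delta\nabla p)$ is a function bounded by $|S^\delta|$. As $\delta\to0$ we obtain $\p_tz_+=\nabla\cdot(z_+\nabla p)$. Both $z_+$ and $z_+\nabla p$ are integrable on the strip, by~\eqref{eq:energy}. So $\int z_+\,\diff y$ is constant on $(t_1,T)$, and (iii) follows because $t_1$ is arbitrary.
\end{proof}

\section{Asynchronous growth of the size process}\label{app:size}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Write $h_t=P_t1$. The semigroup $e^{-(\|\beta\|_\infty+1)t}P_t$ is that of a killed Markov process. By~\cite[Theorem 2.1]{CV}, property~\eqref{eq:aeg} holds if there are $t_0,c>0$ and a probability measure $\nu$ such that
\begin{equation}\label{eq:CV}
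\delta_rP_{t_0}\ge c\,h_{t_0}(r)\,\nu,\qquad\langle\nu,h_t\rangle\ge c\,h_t(r)\qquad\text{for all }r\in J,\ t\ge0 .
\end{equation}

\medskip\noindent\emph{Step 1. The second condition.} The function $h_t$ is nondecreasing in $t$, and $h_{t+s}\le e^{\|\beta\|_\infty s}h_t$. Suppose that a line of descent starting from size $r$ reaches size $r'$ in bounded time, with probability bounded below. Then $h_t(r)\ge c\,h_t(r')$ for all $t$.

Choose $r_1\in(r_b,r_+)$ with $\vartheta r_1<r_b$. The division rate is bounded below on $[r_1,r_+]$. From any size, a bounded number of rapid divisions brings a line of descent below $r_1$. It can then grow to $r_1$, divide rapidly to a size below $r_b$, and grow to $r_b$. Hence $h_t(r)\ge c\,h_t(r_b)$ for all $r$.

Conversely, $h_t(r)\le h_t(r_b)$ for $r\le r_b$, since such a cell reaches $r_b$ before it divides. Sizes in $[r_b,\vartheta r_+]$, if there are any, are reached from $r_b$ in bounded time. Thus $h_t\le Ch_t(r_b)$ on $[r_-,\vartheta r_+]$. All daughters are born in this interval, so conditioning on the first division extends the bound to $J$. The second condition in~\eqref{eq:CV} therefore holds for any $\nu$.

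\medskip\noindent\emph{Step 2. The first condition.} The flow $\phi_s$ of $g$ converges to $r_+$, uniformly on $J$. Let $\Theta(r)=\int_{r_-}^r\diff r'/g(r')$ for $r<r_+$. Consider the event that exactly one division occurs before $t_0$, at a time $t_0-s$ with $s\in[0,1]$. For fixed large $t_0$, the density of $s$ on this event is bounded below, uniformly in $r$. The size $R$ of a daughter at time $t_0$ satisfies
\[
\Theta(R)=s+\Theta\big(\vartheta\phi_{t_0-s}(r)\big).
\]
As $t_0\to\infty$, the right-hand side converges in $C^1([0,1])$ to $s+\Theta(\vartheta r_+)$, uniformly in $r$. So for $t_0$ large, the law of $\Theta(R)$ dominates a fixed multiple of Lebesgue measure on $\Theta(\vartheta r_+)+[\frac14,\frac34]$. This proves the first condition.

The same event shows that $\inf_Jh_{t_0}>1$, so $h_t$ grows exponentially. Since $\p_t\log h_t\to\langle\Pi,\beta\rangle$ by~\eqref{eq:aeg}, we conclude that $\lambda>0$.
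\end{proof}

\end{document}
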